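# Jumps & pattern avoiding permutations: beyond the golden ratio

Claude

*Autonomous unpublished manuscript*

**Abstract.** Banderier, Baril and Moreira Dos Santos counted the minimal forbidden patterns for the permutations obtained from the identity by a bounded number of right-jumps. Among permutations of length $n$, their proportion has order $n^{\phi-2}$, where $\phi$ is the golden ratio. We show that this is the case $k=1$ of a theorem valid for every $k\ge1$, in which the process starts from any permutation sortable by $k-1$ passes of bubble sort. A bijection with cycles gives a closed form, an irrational algebraic exponent for each $k$, and a Gaussian limit law. We then treat jumps in both directions. We give an exact formula for the number of minimal forbidden patterns and prove that their proportion is asymptotic to $1/(2\sqrt n)$. The limit law becomes $F-\frac23sF'+\frac16F'''$, where $F(s)$ is the Tracy–Widom distribution.

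## 1. Introduction

Removing an item from a list and reinserting it elsewhere is the elementary step of insertion sorting [14]. It is also a simple model for the displacement of a gene in a genome. We call this operation a *jump*, and a *right-jump* if the item moves to the right:
$$2\ \mathbf 1\ 5\ 4\ 3\quad\rightsquigarrow\quad 2\ 5\ \mathbf 1\ 4\ 3 .$$
The permutations reachable in at most $p$ steps are described by forbidden patterns. One would like to know how many minimal patterns there are, and what a typical one looks like.

For right-jumps from the identity, Banderier, Baril and Moreira Dos Santos [3] solved this problem, extending the case $p=1$ due to Magnússon. They proved that the number $b_n$ of minimal patterns of length $n$, summed over $p$, has a D-finite generating function and satisfies
$$\frac{b_n}{n!}\sim\frac{\phi}{\sqrt5\,\Gamma(\phi-1)}\,n^{\phi-2}.\tag{1}$$
They also obtained a Gaussian law for the number of left-to-right maxima. Banderier and Luca [4] later studied the periods of $b_n$ modulo integers. The conclusion of [3] asks for bijective proofs, for an interpretation by cycles, and whether the golden ratio reflects a more general phenomenon. It also proposes the model with jumps in both directions.

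We improve on (1) in two ways. First, we allow the process to start from any permutation sortable by $k-1$ passes of bubble sort. (See [1] for earlier links between bubble sort and pattern classes.) The proportion of minimal patterns is then asymptotic to
$$\frac{k!}{(k+2-\rho_k)\,\Gamma(\rho_k+1)}\;n^{\rho_k-k-1},\qquad\text{where } \rho_k>0 \text{ solves }\ \frac{\rho^{k+1}}{k!}=\sum_{j=0}^k\frac{\rho^j}{j!}.$$
The structure theorem, the generating function and the limit law of [3] also extend to every $k$.

Second, for jumps in both directions from the identity, we prove that the proportion is asymptotic to $1/(2\sqrt n)$, and we determine the limit law. A link with Young tableaux having two equal first rows, and a failure of D-finiteness, were announced for this model in [3]. Theorem 2 and Corollary 1 below supply proofs, as we know of none in print. To our knowledge, the exact formula, the asymptotics and the limit law are new.

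Along the way we prove unconditionally an expansion for longest increasing subsequences that Bornemann [5] obtained under a "tameness hypothesis".

**Plan of the article.** Section 2 fixes the notation. Section 3 characterizes the minimal patterns in both models. Section 4 enumerates them for right-jumps, and Section 5 for two-sided jumps. Section 6 lists some remaining questions.

## 2. Patterns, depths and shapes

A *pattern* of $\sigma\in\mathcal S_n$ is a permutation order-isomorphic to a subsequence of $\sigma$. A *class* is a set of permutations closed under taking patterns. Its *basis* is the set of minimal permutations outside it.

The *depth* of the entry $\sigma_i$ is $e_i=\#\{j<i:\sigma_j>\sigma_i\}$. The map $\sigma\mapsto e_1\cdots e_n$ is a bijection onto the words with $0\le e_i<i$. For instance, $25143$ has depths $0,0,2,1,2$.

Fix $k\geq1$. An entry is *shallow* if its depth is less than $k$, and *deep* otherwise. Let $\mathcal K_k$ be the set of permutations with no deep entry. A pass of bubble sort lowers each positive depth by one [14, §5.2.2], so $\mathcal K_k$ is the set sorted by $k-1$ passes. For $k=1$, the shallow entries are the left-to-right maxima and $\mathcal K_1$ consists of the identities.

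Let $L(\sigma)$ be the length of a longest increasing subsequence of $\sigma$, and let $\lambda$ be its Robinson–Schensted shape. Then $\lambda_1=L(\sigma)$, and $\lambda_1+\lambda_2$ is the largest size of a union of two increasing subsequences [11]. Exactly $f_\lambda^2$ permutations have shape $\lambda$, where $f_\lambda$ counts standard Young tableaux.

**Definition 1 (The two models).** Let $\mathcal C^{(k)}_p$ be the set of permutations obtained from $\mathcal K_k$ by at most $p$ right-jumps. Let $\mathcal C^*_p$ be the set obtained from an identity by at most $p$ jumps.

Lemma 1 shows that these sets are classes. We denote their bases by $\mathcal B_p^{(k)}$ and $\mathcal B_p^*$. In either model, a *basis permutation* is a member of the basis for some $p\ge0$. The numbers of basis permutations of length $n$ are $b_n^{(k)}$ and $b_n^*$. The sequence in (1) is $b_n^{(1)}$.

## 3. Iteration of jumps: the structure of the forbidden patterns

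The first part of the next lemma extends [3, Theorem 1]. The second is the classical formula for the Ulam distance.

**Lemma 1 (The two distances).** *A permutation $\sigma\in\mathcal S_n$ lies in $\mathcal C_p^{(k)}$ if and only if it has at most $p$ deep entries. It lies in $\mathcal C_p^*$ if and only if $n-L(\sigma)\le p$. Both sets are classes.*

*Proof.* A right-jump of $x$ increases no depth except possibly that of $x$. It therefore creates at most one deep entry.

Conversely, let $x$ be deep, and let $y$ be the $k$-th entry larger than $x$, counting from the left. Move $x$ to the position just before $y$. Its depth becomes $k-1$. Any other entry whose depth changes is smaller than $x$ and to the right of $y$, so it was already deep. Thus undoing one right-jump removes exactly one deep entry, and we conclude by induction.

A jump changes $L$ by at most one. If $L<n$, we can increase $L$ by moving an entry outside a longest increasing subsequence to its place in that subsequence. This proves the second claim.

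Finally, deleting an entry increases neither the number of deep entries nor $n-L$. ∎

A *witness* of an entry $x$ is a smaller entry to its right whose depth is exactly $k$.

**Theorem 1 (Basis permutations for right-jumps).** *A permutation belongs to $\mathcal B_p^{(k)}$ if and only if it has exactly $p+1$ deep entries and every shallow entry has a witness.*

*Proof.* Deleting $x$ lowers by one the depths of the smaller entries to its right, and changes no other depth.

If $x$ is deep, these entries have depth at least $k+1$, so they remain deep. The number of deep entries therefore drops by exactly one. By minimality, a member of $\mathcal B_p^{(k)}$ has $p+1$ deep entries.

If $x$ is shallow, the number of deep entries drops by the number of witnesses of $x$. Hence a permutation with $p+1$ deep entries is minimal exactly when every shallow entry has a witness. ∎

**Theorem 2 (Basis permutations for two-sided jumps).** *A permutation $\sigma\in\mathcal S_n$ belongs to $\mathcal B_p^*$ if and only if $L(\sigma)=n-p-1$ and $\sigma$ has two disjoint longest increasing subsequences. Equivalently, $\lambda_1=\lambda_2=n-p-1$.*

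*Proof.* Deleting $x$ lowers $n-L$ by one if some longest increasing subsequence avoids $x$, and leaves it unchanged otherwise. So $\sigma\in\mathcal B_p^*$ exactly when $n-L=p+1$ and no entry lies in all longest increasing subsequences.

Define the level of an entry as the length of a longest increasing subsequence ending there. Draw an arc from $x$ to $y$ when $y$ is larger, further right, and one level higher. The longest increasing subsequences are the paths from level $1$ to level $L$. By Menger's theorem, no vertex meets all these paths if and only if two of them are disjoint. The latter means that $\lambda_1+\lambda_2=2\lambda_1$. ∎

For instance, $\mathcal B_0^{(2)}=\{231,321\}$, $\;25143\in\mathcal B_1^{(2)}$, and $\mathcal B_1^*=\{321,2143,2413,3142,3412\}$.

## 4. Enumerative results for right-jumps

Let $n>k$. Read $\sigma$ from left to right and, from position $k$ on, maintain the *list* of the $k$ largest entries seen so far, in decreasing order. An entry of depth $a<k$ enters the list at rank $a+1$ and expels its last member. A deep entry leaves the list unchanged. An entry of depth $k$ is a witness of precisely the current members of the list.

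A word on $\{0,\dots,k-1\}$ is *admissible* if, when it is read as a sequence of depths, none of the entries it inserts is expelled before its end. The empty word is admissible. Write $(k)_m=k(k-1)\cdots(k-m+1)$.

**Lemma 2 (Admissible words).** *There are $(k)_m$ admissible words of length $m$.*

*Proof.* Choose the letters of $a_1\cdots a_m$ from right to left. Rank all the entries read, in decreasing order, at the end of the word. The final rank of the $i$-th inserted entry is the $(a_i+1)$-th positive integer not used by the $m-i$ later entries. If those all have rank at most $k$, then exactly $k-(m-i)$ values of $a_i$ give a rank at most $k$. ∎

The *core* of $\sigma$ is the word obtained from $e_{k+1}\cdots e_n$ by erasing the letters greater than $k$. A core is *valid* if it has the form $k\,w_1\,k\cdots w_r\,k$, with $r\ge0$ and all $w_i$ admissible.

**Theorem 3 (A bijection with cycles).** *Basis permutations of length $n$ are in bijection with triples $(\alpha,\gamma,w)$, where $\alpha\in\mathcal S_k$, $\gamma\in\mathcal S_{n-k}$, and $w$ is a valid core with one letter for each cycle of $\gamma$. The number of shallow entries is $k$ plus the number of letters of $w$ smaller than $k$.*

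*Proof.* By Theorem 1, $\sigma$ is a basis permutation exactly when each shallow entry is in the list at some moment when the letter $k$ is read.

For the first $k$ entries, this says that the core begins with $k$. For the other shallow entries, it says that the core ends with $k$ and that the factors between consecutive letters $k$ are admissible. So $\sigma$ is a basis permutation if and only if its core $w$ is valid.

Let $\alpha$ be the pattern of $\sigma_1\cdots\sigma_k$. Build $\gamma$ by inserting $i=1,\dots,n-k$ in turn, as in the Chinese restaurant construction. If $e_{k+i}\le k$, then $i$ opens a new cycle. Otherwise $i$ is inserted just after $e_{k+i}-k\in\{1,\dots,i-1\}$ in its cycle.

The permutation $\gamma$ records exactly the positions and values of the erased letters. Hence the construction is invertible. ∎

For $k=1$ there are $\mathrm{Fib}_j$ valid cores of length $j$, where $\mathrm{Fib}_1=\mathrm{Fib}_2=1$. If $c(n,j)$ counts permutations of length $n$ with $j$ cycles, then
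$$b_n^{(1)}=\sum_j c(n-1,j)\,\mathrm{Fib}_j .$$
This explains the golden ratio in (1) bijectively.

Let $b_n^{(k)}(u)$ count basis permutations of length $n$, with $u$ marking the number $n-p-1$ of shallow entries. Set
$$\chi(X,u)=X^{k+1}-\sum_{m=0}^k(k)_m\,u^mX^{k-m}.$$

**Theorem 4 (Closed form).** *For $n>k$, and a circle enclosing all the roots of $\chi(\cdot,u)$,*
$$b_n^{(k)}(u)=\frac{k!\,u^k}{2\pi i}\oint\frac{X^k\,(X+1)(X+2)\cdots(X+n-k-1)}{\chi(X,u)}\,dX.\tag{2}$$
*The series $B(x,u)=\sum_{n>k}b_n^{(k)}(u)\,x^n/n!$ is D-finite in $x$. It satisfies $\chi\big((1-x)\partial_x,u\big)\,\partial_x^kB=0$.*

*Proof.* By Lemma 2, valid cores have generating function
$$\sum_jW_j(u)\,t^j=\frac{t}{1-\sum_{m=0}^k(k)_m u^mt^{m+1}} .$$
At $t=1/X$ this equals $X^k/\chi(X,u)$. Hence $W_j(u)=\frac1{2\pi i}\oint X^{j+k-1}\chi^{-1}\,dX$ for $j\ge0$.

Theorem 3 gives $b_n^{(k)}(u)=k!\,u^k\sum_jc(n-k,j)W_j(u)$. Formula (2) now follows from $\sum_jc(m,j)X^j=X(X+1)\cdots(X+m-1)$.

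Summing over $n$ and using $W_0=0$, we get
$$\partial_x^kB=\frac{k!\,u^k}{2\pi i}\oint\frac{X^{k-1}(1-x)^{-X}}{\chi(X,u)}\,dX .$$
The operator $(1-x)\partial_x$ multiplies the integrand by $X$. So $\chi((1-x)\partial_x,u)$ makes the integrand entire, and the integral vanishes. ∎

**Theorem 5 (Asymptotics).** *The polynomial $\chi(X)=\chi(X,1)=X^{k+1}-k!\sum_{j\le k}X^j/j!$ has a unique positive root $\rho_k$. Put $\theta_k=k+1-\rho_k$. For $n>k$,*
$$b_n^{(k)}=k!\sum_{\chi(\xi)=0}\frac{(\xi+1)\cdots(\xi+n-k-1)}{k+2-\xi},$$
*and, as $n\to\infty$,*
$$\frac{b_n^{(k)}}{n!}\sim\frac{k!}{(\theta_k+1)\,\Gamma(\rho_k+1)}\;n^{-\theta_k}.$$
*Every $\theta_k$ is positive and irrational, and $\theta_k\sim\sqrt{k\ln k}$ as $k\to\infty$.*

*Proof.* The equation $\chi(X)=0$ reads $\sum_{m=0}^k(k)_mX^{-m-1}=1$. The left side decreases on $(0,\infty)$. It exceeds $1$ at $X=1$ and is less than $1$ at $X=k+1$. So $\rho_k$ is unique and $1<\rho_k<k+1$.

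A root of modulus at least $\rho_k$ would force equality in the triangle inequality, and the term $m=0$ would then make it positive. Thus all other roots have modulus less than $\rho_k$.

Direct differentiation gives $\chi'(X)=\chi(X)+X^k(k+2-X)$. Hence all roots are simple, and taking residues in (2) gives the exact formula. The asymptotics follows from
$$\frac{(\xi+1)\cdots(\xi+n-k-1)}{n!}=n^{\xi-k-1}\Big(\frac1{\Gamma(\xi+1)}+O(1/n)\Big),\tag{3}$$
which holds uniformly for bounded $\xi$.

If $\rho_k$ were rational, it would be an integer greater than $1$. Let $q$ be a prime dividing it. The $q$-adic valuation of $j!$ is less than $j$ for $j\ge1$. So each term of $\chi(\rho_k)$ other than $-k!$ has larger valuation than $k!$, which contradicts $\chi(\rho_k)=0$.

Finally, for $X>0$, the sign of $\chi(X)$ is that of $X\,\mathbb P(Z=k)-\mathbb P(Z\le k)$, where $Z$ is Poisson with mean $X$. Take $X=k-a\sqrt{k\ln k}$ with $a>0$ fixed. The second term tends to $1$, and Stirling's formula shows that the first is $k^{(1-a^2)/2+o(1)}$. For large $k$ we thus have $\rho_k<X$ if $a<1$, and $\rho_k>X$ if $a>1$. ∎

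**Theorem 6 (Limit law).** *The number of shallow entries in a uniform basis permutation of length $n$ is asymptotically Gaussian. With $\rho=\rho_k$ and $\theta=\theta_k$, its mean and variance are*
$$\frac{\rho\,\theta}{\theta+1}\ln n+O(1)\qquad\text{and}\qquad\rho\Big(\frac{\theta^2}{(\theta+1)^2}+\frac{\rho-\theta-1}{(\theta+1)^3}\Big)\ln n+O(1).$$

*Proof.* For complex $u$ near $1$, the roots of $\chi(\cdot,u)$ are simple and analytic in $u$. The root $\rho(u)$ issued from $\rho_k$ has strictly the largest real part. By (2) and (3),
$$b_n^{(k)}(u)/b_n^{(k)}=C(u)\,n^{\rho(u)-\rho(1)}\big(1+O(n^{-\varepsilon})\big)$$
uniformly, where $C$ is analytic, $C(1)=1$ and $\varepsilon>0$.

Let dots denote derivatives in $\ln u$. Hwang's quasi-powers theorem [9, Theorem IX.8] gives a Gaussian law with mean $\dot\rho\ln n+O(1)$ and variance $\ddot\rho\ln n+O(1)$, evaluated at $u=1$, provided $\ddot\rho>0$.

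The function $Y=\rho(u)/u$ satisfies $uY^{k+1}=k!\sum_{j\le k}Y^j/j!$. Differentiating gives $\dot Y=-Y/\eta$, where $\eta=k+1-Y+1/u$. Therefore
$$\dot\rho=\rho\Big(1-\frac1\eta\Big),\qquad\ddot\rho=\rho\Big(1-\frac1\eta\Big)^2+\frac{\rho\,\dot\eta}{\eta^2},\qquad\dot\eta=\frac Y\eta-\frac1u .$$
At $u=1$ we have $\eta=\theta+1$, which gives the stated constants.

Differentiating the equivalent equation $u=\sum_m(k)_mY^{-m-1}$ shows that $\eta$ is the mean of $m+1$ for the weights $(k)_mY^{-m-1}$. This mean increases as $Y$ decreases. So $\dot\eta\ge0$, and $\ddot\rho>0$. ∎

For $k=1$ we recover (1) and the mean $(\ln n)/\sqrt5$ of [3].

## 5. Enumerative results for two-sided jumps

Let $a(n,\ell)$ count the permutations of length $n$ with $\lambda_1=\lambda_2=\ell$. By Theorem 2, these are the members of $\mathcal B^*_{n-\ell-1}$ of length $n$. Put
$$q_N(n)=\frac{a(n,N+1)}{n!},\qquad \pi_N(n)=\frac{A_N(n)}{n!},$$
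where $A_N(n)$ counts the permutations in $\mathcal S_n$ with $L\le N$, and $A_{-1}=0$. Let $E_n$ be the mean of $L$ on $\mathcal S_n$.

**Theorem 7 (An exact formula).** *For $n\ge1$ and $N\ge0$,*
$$\begin{aligned}q_N(n)={}&\pi_{N+1}(n)-2\pi_N(n)+\pi_{N-1}(n)\\&-\big[(n+1)\pi_N(n+1)-(2n+1)\pi_N(n)+n\,\pi_N(n-1)\big].\end{aligned}\tag{4}$$
*Consequently,*
$$\frac{b_n^*}{n!}=(n+1)E_{n+1}-(2n+1)E_n+nE_{n-1}.$$

*Proof.* We use the operators of Stanley [18]. Regard partitions as an orthonormal basis of a vector space. Let $U$ add a box in all possible ways, and let its adjoint $D$ remove one. Then $DU-UD=I$. Moreover, the sum of $f$ over the partitions covered by $\lambda\ne\emptyset$ is $f_\lambda$, and its sum over those covering $\lambda$ is $(|\lambda|+1)f_\lambda$.

Let $v_n=\sum_{\lambda\vdash n,\ \lambda_1\le N}f_\lambda\,\lambda$, so that $\|v_n\|^2=A_N(n)$. Write $\lambda^+$ for $\lambda$ with one more box in its first row. The two summation rules give
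$$Uv_n=v_{n+1}+\sum_{\lambda\vdash n,\ \lambda_1=N}f_\lambda\,\lambda^+,\qquad nv_{n-1}-Dv_n=\sum_{\mu\vdash n-1,\ \mu_1=N}f_{\mu^+}\,\mu .$$
The first identity yields $\langle v_{n-1},Dv_n\rangle=\langle Uv_{n-1},v_n\rangle=A_N(n)$ and
$$\|Dv_n\|^2=\|Uv_n\|^2-\|v_n\|^2=A_N(n+1)-A_{N-1}(n).$$
In the second identity, $\mu^+$ runs over the partitions of $n$ with $\lambda_1=N+1>\lambda_2$. Taking squared norms therefore gives
$$n^2A_N(n-1)-2nA_N(n)+A_N(n+1)-A_{N-1}(n)=A_{N+1}(n)-A_N(n)-a(n,N+1).$$
Dividing by $n!$ proves (4).

Now sum (4) over $N\ge0$. Its first line telescopes to $0$. The coefficients in the bracket sum to zero, so we may replace $-\pi_N$ there by $1-\pi_N$. We conclude with $E_n=\sum_{N\ge0}(1-\pi_N(n))$. ∎

| $n$ | 2 | 3 | 4 | 5 | 6 | 7 | 8 | proportion as $n\to\infty$ |
|---|---|---|---|---|---|---|---|---|
| $b_n^{(1)}$ | 1 | 2 | 7 | 32 | 179 | 1182 | 8993 | $\approx0.499\,n^{-0.382}$ |
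| $b_n^{(2)}$ | 0 | 2 | 4 | 16 | 84 | 528 | 3848 | $\approx0.444\,n^{-0.730}$ |
| $b_n^{(3)}$ | 0 | 0 | 6 | 12 | 54 | 324 | 2286 | $\approx0.521\,n^{-1.055}$ |
| $b_n^*$ | 1 | 1 | 5 | 26 | 132 | 834 | 6477 | $\frac12\,n^{-1/2}$ |

*Table 1. Numbers of basis permutations. The last column comes from Theorems 5 and 8.*

**Corollary 1 (No analogue of the differential equation).** *The series $\sum_{n,\ell}a(n,\ell)\,u^\ell x^n/n!$ satisfies no nontrivial linear differential equation in $x$ with coefficients in $\mathbb C[x,u]$.*

*Proof.* Such an equation would give a recurrence $\sum_iR_i(n,u)\sum_\ell a(n+i,\ell)u^\ell=0$ with polynomial coefficients. After division by a power of $u$, the $R_i(n,0)$ are not all zero. Let $d$ be their largest degree.

By Regev [17], $A_\ell(n)\sim c_\ell\,\ell^{2n}n^{-(\ell^2-1)/2}$ with $c_\ell>0$. By (4), $a(n,\ell)\sim A_\ell(n)$ for each fixed $\ell\ge2$. Extract the coefficient of $u^\ell$ in the recurrence, divide by $n^da(n,\ell)$, and let $n\to\infty$. The nonzero polynomial $\sum_i\big([n^d]R_i(n,0)\big)X^i$ then vanishes at $\ell^2$ for all $\ell\ge2$, which is impossible. ∎

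The terms of (4) cancel to high order, so the limit theorem of Baik, Deift and Johansson [2] does not suffice for the asymptotics. We need three lemmas. Below, $c$ and $C$ are positive constants that may change from line to line.

A uniform permutation is the pattern of $n$ independent uniform points in the unit square. Its increasing subsequences are the *chains* of these points. For a Poisson process of intensity $z$, the probabilities corresponding to $\pi_N$ and $q_N$ are
$$P_N(z)=e^{-z}\sum_n\pi_N(n)\frac{z^n}{n!},\qquad Q_N(z)=e^{-z}\sum_nq_N(n)\frac{z^n}{n!}.$$
Let $F$ be the GUE Tracy–Widom distribution function [19], and set
$$s(N,z)=\frac{N-2\sqrt z}{z^{1/6}} .$$
We use two known results.

**(A)** (Bornemann [5, Section 4]; this part of [5] is unconditional.) There are smooth functions $F_0=F,F_1,F_2,\dots$ such that, for every $m$, as $z\to\infty$ and uniformly for bounded $s=s(N,z)$,
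$$P_N(z)=\sum_{j\le m}F_j(s)\,z^{-j/3}+O(z^{-(m+1)/3}).$$

**(B)** (Borodin, Okounkov and Olshanski [6, Theorem 2 and Proposition 2.9]; Johansson [13].) In the Poisson model, $\{\lambda_i-i:i\ge1\}$ is a determinantal point process on $\mathbb Z$. Its kernel is $\langle\varphi_a,\varphi_b\rangle$, where $\varphi_a=(J_{a+1},J_{a+2},\dots)\in\ell^2$ and $J_m=J_m(2\sqrt z)$ is the Bessel function.

The first lemma is a crude form of the known fact that longest chains stay near the diagonal [7]. Fix $\delta=10^{-3}$, and call $[0,\delta]\times[1-\delta,1]$ the *corner*.

**Lemma 3 (Longest chains avoid the corner).** *Take either $n$ uniform points or a Poisson process of intensity $z\in[n/2,2n]$. The probability that some longest chain meets the corner is $O(e^{-c\sqrt n})$.*

*Proof.* It suffices to treat the Poisson model, since conditioning the process of intensity $n$ to have $n$ points costs a factor $O(\sqrt n)$.

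Place $\lfloor\sqrt n\rfloor$ squares of side $1/\lfloor\sqrt n\rfloor$ along the diagonal. They are occupied independently, each with probability at least $1-e^{-1/2}>0.39$. So $L\ge\sqrt n/3$, except with probability $O(e^{-c\sqrt n})$.

A chain meeting the corner lies in the union of the strips $[0,\delta]\times[0,1]$ and $[0,1]\times[1-\delta,1]$. If its length is at least $\sqrt n/3$, one strip contains a chain of length $j=\lceil\sqrt n/6\rceil$. The expected number of such chains in a strip is $(\delta z)^j/j!^2\le(72e^2\delta)^j<0.54^j$. ∎

The events $L\le N$ and $\lambda_1=\lambda_2=N+1$ depend only on the family of longest chains. So erasing the points in the corner changes their probabilities by $O(e^{-c\sqrt n})$, uniformly in $N$. We mark the probabilities after erasure by a tilde, and write $\beta=1-\delta^2$ for the remaining area.

The next expansion is the one proved in [5, Theorem 5.1] under a hypothesis on the complex zeros of $P_N$. The existence of its first correction term was conjectured by Forrester and Mays [10]. Like [5], we follow the analytic de-Poissonization of Jacquet and Szpankowski [12]. Lemma 3 takes the place of the hypothesis.

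**Lemma 4 (Unconditional de-Poissonization).** *There are smooth functions $H_0=F,H_1,H_2,\dots$ such that, for every $m$, uniformly for bounded $s=s(N,n)$,*
$$\pi_N(n)=\sum_{j\le m}H_j(s)\,n^{-j/3}+O(n^{-(m+1)/3}).$$

*Proof.* *Step 1: derivatives.* Expansion (A) can be differentiated termwise in $z$. Indeed, $|P_N^{(i)}|\le2^i$ on the positive axis, so every derivative of the remainder is bounded. A function that is $O(\varepsilon)$ on a unit interval, with bounded derivative of order $i+1$, has $i$-th derivative $O(\varepsilon^{1/(i+1)})$. This suffices because $m$ is arbitrary in (A).

Since $\partial_zs=-z^{-2/3}-s/(6z)$, each function $z^{2i/3}P_N^{(i)}(z)$ has an expansion of the same type as (A). In particular, $P_N^{(i)}(z)=O(z^{-2i/3})$ for bounded $s$.

*Step 2: Cauchy's formula.* For an entire function $\psi$, put $\Lambda\psi=n!\,[z^n]\,e^z\psi(z)$. Then $\Lambda\tilde P_N=\tilde\pi_N(n)$. On $|z|=n$ we have $n-\operatorname{Re}z=|z-n|^2/(2n)$, so the formulas of Cauchy and Stirling give
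$$|\Lambda\psi|\le C\sqrt n\,\max_{|z|=n}\,e^{-|z-n|^2/(2n)}|\psi(z)|.\tag{5}$$
Conditioning on the number $j$ of points outside the corner gives $\tilde P_N(z)=e^{-\beta z}\sum_jp_j(\beta z)^j/j!$, with $0\le p_j\le1$. Hence, for complex $z$,
$$|\tilde P_N(z)|\le e^{\beta(|z|-\operatorname{Re}z)}.\tag{6}$$

*Step 3: comparison with a Taylor polynomial.* Fix $\kappa>0$ and an integer $M$, and put $r=\kappa\sqrt{n\ln n}$. Let
$$T(z)=\sum_{i<M}P_N^{(i)}(n)\frac{(z-n)^i}{i!},\qquad \psi=\tilde P_N-T.$$
By Step 1, $T(z)=O\big((1+|z-n|\,n^{-2/3})^M\big)$.

Consider first the part of the circle $|z|=n$ where $|z-n|\ge r$. By (6), the quantity maximized in (5) is $O(n^{-(1-\beta)\kappa^2/2}+n^{-\kappa^2/4})$ there.

Next consider the disc $|z-n|\le2r$. On it, $|z|-\operatorname{Re}z\le4r^2/n$ for large $n$, so $\psi=O(n^{4\kappa^2})$. On its real diameter $s(N,z)$ stays bounded, so Lemma 3 and Taylor's formula give
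$$\psi=O\big((rn^{-2/3})^M+e^{-c\sqrt n}\big)=O(n^{-M/7}).$$
In either half-disc, the harmonic measure of the diameter, seen from a point with $|z-n|\le r$, is at least an absolute constant $\omega>0$. The two-constants theorem then gives $\psi=O(n^{4\kappa^2-\omega M/7})$ for $|z-n|\le r$.

Given $K>0$, choose first $\kappa$ and then $M$ large. By (5), $\Lambda\psi=O(n^{-K})$. Using Lemma 3 again,
$$\pi_N(n)=\sum_{i<M}\frac{\tau_i(n)}{i!}\,P_N^{(i)}(n)+O(n^{-K}),\qquad\tau_i(n)=\Lambda\big((z-n)^i\big).$$

*Step 4: collecting terms.* We have $\sum_i\tau_i(n)t^i/i!=e^{-nt}(1+t)^n$. So $\tau_0=1$, and $\tau_i$ is a polynomial of degree at most $\lfloor i/2\rfloor$. By Step 1, the $i$-th term has an expansion in powers of $n^{-1/3}$ with smooth coefficients in $s$, and it is $O(n^{\lfloor i/2\rfloor-2i/3})$. This exponent is at most $-1/3$ for $i\ge1$, and tends to $-\infty$. Collecting equal powers proves the lemma. ∎

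To sum over $N$, we also need a bound valid for all $s$.

**Lemma 5 (A uniform bound).** *For large $n$ and all $N\ge0$,*
$$q_N(n)\le C\,n^{-2/3}e^{-c|s(N,n)|}+Ce^{-c\sqrt n}.$$

*Proof.* The number of points outside the corner is binomial in the model with $n$ points, and Poisson in the model of intensity $n$. Given this number, these points have the same law in both models. For every $j$,
$$\frac{\mathbb P(\mathrm{Bin}(n,\beta)=j)}{\mathbb P(\mathrm{Poi}(\beta n)=j)}=\frac{\mathbb P(\mathrm{Poi}((1-\beta)n)=n-j)}{\mathbb P(\mathrm{Poi}(n)=n)}\le C .$$
Thus $\tilde q_N(n)\le C\tilde Q_N(n)$. By Lemma 3, it remains to prove that $Q_N(n)\le Ch^4e^{-c|s|}$, where $h=n^{-1/6}$ and $s=s(N,n)$.

Put $x=2\sqrt n=2h^{-3}$ and $s_m=(m-x)h$. For $m\ge0$,
$$|J_m|\le Ch\min(1,e^{-s_m}).\tag{7}$$
The first bound is Landau's inequality $|J_m(x)|\le x^{-1/3}$ [15]. For the second, apply Cauchy's formula to $\sum_mJ_mt^m=e^{x(t-1/t)/2}$ on $|t|=e^h$:
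$$|J_m|\le\frac{e^{-mh}}{2\pi}\int_{-\pi}^{\pi}e^{x\sinh h\,\cos\vartheta}\,d\vartheta\le\frac{C\,e^{x\sinh h-mh}}{\sqrt{x\sinh h}}\le Che^{-s_m}.$$

The Bessel recurrence reads $J_{j-1}-2J_j+J_{j+1}=h^2s_jJ_j$. Summing over $j>m$ and using (7),
$$|J_m-J_{m+1}|\le Ch^2(1+s_m^2)\min(1,e^{-s_m}).$$
Summing the squares of these two bounds gives
$$\|\varphi_N\|^2\le Ch(1+|s|),\qquad\|\varphi_{N-1}-\varphi_N\|^2\le Ch^3(1+|s|)^5\min(1,e^{-2s}).$$

The event $\lambda_1=\lambda_2=N+1$ says that the process in (B) contains $N-1$ and $N$, and nothing larger. The probability that it contains both points is the Gram determinant of $\varphi_{N-1}$ and $\varphi_N$. This is at most
$$\|\varphi_N\|^2\,\|\varphi_{N-1}-\varphi_N\|^2\le Ch^4(1+|s|)^6\min(1,e^{-2s}),\tag{8}$$
which settles the case $s\ge-1$.

Let $s<-1$. We may assume that the Gram determinant is nonzero, and condition on the presence of both points. By the Schur complement formula, the other points form a determinantal process with kernel $\langle\Pi\varphi_a,\Pi\varphi_b\rangle$. Here $\Pi$ projects onto the orthogonal complement of $\varphi_{N-1}$ and $\varphi_N$.

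The generating function of the $J_m$ has modulus $1$ on the unit circle. Hence $\sum_{a\in\mathbb Z}\langle\varphi_a,\xi\rangle^2=\|\xi\|^2$ for real $\xi\in\ell^2$. So the conditioned kernel lies between $0$ and $I$, and its trace on $\{a>N\}$ is at least
$$\sum_{a>N}\|\varphi_a\|^2-2=\sum_{m\ge N+2}(m-N-1)J_m^2-2\ \ge\ (x-N-1)\sum_{m\ge x}J_m^2-2 .$$
Uniformly for $0\le s_m\le1$, we have $J_m=h\operatorname{Ai}(s_m)+o(h)$ [8, §10.19(iii)]. So the last sum is at least $ch$, and the trace is at least $c|s|-C$.

The conditional probability of having no point above $N$ is a Fredholm determinant. It is at most $\exp(-\text{trace})\le Ce^{-c|s|}$. Multiplying by (8) completes the proof. ∎

**Theorem 8 (Asymptotics and limit law).** *As $n\to\infty$,*
$$\frac{b_n^*}{n!}\sim\frac1{2\sqrt n}.$$
*For a uniform basis permutation of length $n$, the variable $(L-2\sqrt n)/n^{1/6}$, where $L=n-p-1$, converges in law and with all its moments. The limiting distribution function is*
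$$G(s)=F(s)-\tfrac23\,sF'(s)+\tfrac16\,F'''(s).$$
*More precisely, uniformly for bounded $s=s(N,n)$,*
$$q_N(n)=\tfrac12\,G'(s)\,n^{-2/3}+O(1/n).\tag{9}$$

*Proof.* Let $h=n^{-1/6}$. Insert Lemma 4, with $m=5$, into (4). The remainder $O(n^{-2})$ contributes $O(1/n)=O(h^6)$.

Consider a term $H(s(N,z))$ with $H$ smooth. The first line of (4) turns it into
$$h^2H''+\tfrac1{12}h^4H^{(4)}+O(h^6).$$
Its $i$-th derivative in $z$ is $O(z^{-2i/3})$. So the bracket in (4) equals $\partial_z(z\,\partial_zH)+O(n^{-4/3})$, evaluated at $z=n$. Since $z\,\partial_zs=-z^{1/3}-s/6$, this is
$$h^2H''+h^4\big(\tfrac13sH''-\tfrac16H'\big)+O(h^6).$$
The terms in $h^2$ cancel. For $H=F$, what remains is
$$h^4\big(\tfrac1{12}F^{(4)}-\tfrac13sF''+\tfrac16F'\big)+O(h^6)=\tfrac12h^4G'(s)+O(h^6).$$
For a term $H_j(s)z^{-j/3}$ with $j\ge1$, the same cancellation leaves $O(h^{4+2j})$. The derivatives falling on $z^{-j/3}$ also contribute $O(h^{4+2j})$. This proves (9).

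Now write
$$2\sqrt n\;\frac{b_n^*}{n!}=h\sum_{N=0}^{n}2n^{2/3}q_N(n).$$
The points $s(N,n)$ have spacing $h$. By (9), Lemma 5 and dominated convergence, the right side tends to $\int_{\mathbb R}G'$. The Painlevé II representation of $F$ [19] shows that its derivatives decay faster than any power at $\pm\infty$. So this integral equals $F(+\infty)-F(-\infty)=1$.

The same argument, with the sum restricted to a half-line or weighted by a power of $s$, gives the limit law and the moments. ∎

**Remark** [Comparison with uniform permutations]. Integration by parts shows that the mean of $G$ is $\frac53$ times that of $F$. Thus $L$ averages about $2\sqrt n-2.95\,n^{1/6}$ on basis permutations, against $2\sqrt n-1.77\,n^{1/6}$ on all permutations. The constant $\frac12$ in Theorem 8 has a counterpart for GUE random matrices: Perret and Schehr [16] found that the scaled gap $r$ between the two largest eigenvalues has density $\sim r^2/2$ near $0$.

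## 6. Conclusion

The exponent $2-\phi$ of [3] is the first of an unbounded sequence of irrational algebraic exponents. All of them arise by labelling the cycles of a permutation with a word from a regular language, and all come with Gaussian fluctuations. With jumps in both directions, the exponent is $1/2$ and the fluctuations are expressed through the Tracy–Widom distribution.

Two questions remain about the latter model. Corollary 1 concerns the bivariate series, and we have not proved that the single sequence $b_n^*$ fails to be P-recursive. Also, (9) has an explicit error term only for bounded $s$. A version of (A) that is uniform in the left tail should give further terms in the expansion of $b_n^*/n!$.

## References

1. M. H. Albert, M. D. Atkinson, M. Bouvel, A. Claesson, M. Dukes. On the inverse image of pattern classes under bubble sort. *J. Comb.* 2 (2011).
2. J. Baik, P. Deift, K. Johansson. On the distribution of the length of the longest increasing subsequence of random permutations. *J. Amer. Math. Soc.* 12 (1999).
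3. C. Banderier, J.-L. Baril, C. Moreira Dos Santos. Right-jumps & pattern avoiding permutations. *Discrete Math. Theor. Comput. Sci.* 18:2 (2017), #12. arXiv:1512.02171.
4. C. Banderier, F. Luca. On the period mod $m$ of polynomially-recursive sequences: a case study. arXiv:1903.01986.
5. F. Bornemann. Asymptotic expansions relating to the distribution of the length of longest increasing subsequences. arXiv:2301.02022.
6. A. Borodin, A. Okounkov, G. Olshanski. Asymptotics of Plancherel measures for symmetric groups. *J. Amer. Math. Soc.* 13 (2000).
7. J.-D. Deuschel, O. Zeitouni. Limiting curves for i.i.d. records. *Ann. Probab.* 23 (1995).
8. *Digital Library of Mathematical Functions*. NIST.
9. P. Flajolet, R. Sedgewick. *Analytic Combinatorics*. Cambridge University Press, 2009.
10. P. J. Forrester, A. Mays. Finite size corrections relating to distributions of the length of longest increasing subsequences. arXiv:2205.05257.
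11. C. Greene. An extension of Schensted's theorem. *Adv. Math.* 14 (1974).
12. P. Jacquet, W. Szpankowski. Analytical depoissonization and its applications. *Theoret. Comput. Sci.* 201 (1998).
13. K. Johansson. Discrete orthogonal polynomial ensembles and the Plancherel measure. *Ann. of Math.* 153 (2001).
14. D. E. Knuth. *The Art of Computer Programming*, vol. 3, 2nd ed. Addison-Wesley, 1998.
15. L. J. Landau. Bessel functions: monotonicity and bounds. *J. London Math. Soc.* 61 (2000).
16. A. Perret, G. Schehr. Near-extreme eigenvalues and the first gap of Hermitian random matrices. *J. Stat. Phys.* 156 (2014). arXiv:1312.2966.
17. A. Regev. Asymptotic values for degrees associated with strips of Young diagrams. *Adv. Math.* 41 (1981).
18. R. P. Stanley. Differential posets. *J. Amer. Math. Soc.* 1 (1988).
19. C. A. Tracy, H. Widom. Level-spacing distributions and the Airy kernel. *Comm. Math. Phys.* 159 (1994).
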